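\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Exponents in complex Arthur packets]{Exposants dans les paquets d'Arthur complexes~: une preuve \'el\'ementaire \\
An elementary bound for exponents in complex Arthur packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\n}{\mathfrak n}
\newcommand{\Nm}{\mathcal N}
\newcommand{\packet}{{\textstyle\prod}(\psi)}
\DeclareMathOperator{\tr}{trace}

\begin{document}

\begin{abstract}
Nous red\'emontrons bri\`evement la minoration, due \`a Bergeron et Clozel, des exposants dans un paquet d'Arthur d'un groupe classique complexe. Un calcul de valeurs propres de l'op\'erateur de Casimir remplace les formules d'Osborne, tordue et ordinaire.

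We give a short proof of the lower bound of Bergeron and Clozel for the exponents in an Arthur packet of a complex classical group. A comparison of Casimir eigenvalues replaces both the twisted and the ordinary Osborne formula, and no estimate of characters or of matrix coefficients is needed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this note we derive the main theorem of Bergeron and Clozel \cite{BC} from the identities that define Arthur packets and from one elementary inequality about the principal series.

Let $H$ be $\SO(2\ell+1,\CC)$, $\Sp(2\ell,\CC)$ or $\SO(2\ell,\CC)$. Its dual group $\widehat H$ sits in $\GL(N,\CC)$, with $\ell=[N/2]$. Fix an Arthur parameter
$$\psi=\chi_1\otimes R_{a_1}\oplus\ldots\oplus\chi_r\otimes R_{a_r}:\ \CC^*\times\SL(2,\CC)\longrightarrow\widehat H .$$
Here the $\chi_j$ are unitary characters and $R_a$ is irreducible of dimension $a$. Let $\packet$ be the packet of representations of $H$ attached to $\psi$; its definition is recalled in \S\ref{S:packets}. Sort the $N$ integers
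$$1-a_j,\ 3-a_j,\ \ldots,\ a_j-1\qquad(1\le j\le r)$$
into a sequence $E_\psi=(E_1\le\ldots\le E_N)$, and put $e_\psi=(E_1,\ldots,E_\ell)$.\footnote{This is the vector used in the last section of \cite{BC}, where $E_\psi$ is the real part of the exponent of the Langlands embedding on $\GL(N,\CC)$. The segments in the introduction of the arXiv version of \cite{BC} must be read accordingly. The example in \S\ref{exponents} shows that the sign is forced.}

The exponents of a representation of $H$ are the vectors of $\CC^\ell$ that occur in its normalized $\n$-homology (\S\ref{exponents}). They are compared by means of the simple roots of $\SO(2\ell+1,\CC)$: we write $e\ge_\theta e'$ when $x=e-e'$ is a sum of such roots, that is, when
$$x_1+\ldots+x_i\ \mbox{ is a non-negative integer for }1\le i\le\ell .$$

\begin{thm}[Bergeron--Clozel]\label{main}
If $\pi$ belongs to $\packet$, then every exponent $e$ of $\pi$, and in particular every minimal exponent, satisfies
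$$\mathrm{Re}(e)\ge_\theta e_\psi .$$
\end{thm}

The theorem is an Archimedean counterpart of a $p$-adic result of M{\oe}glin \cite{Moeglin}, and an instance of a principle of Clozel \cite{Clozel}. To prove it, Bergeron and Clozel extend to twisted groups the proof of Osborne's conjecture by Hecht and Schmid \cite{HS}. They then compare the twisted and ordinary formulas, and finish with a study of intertwining operators for $\GL(N,\CC)$. The packets have since been computed by M{\oe}glin and Renard \cite{MR}, using deep results of Barbasch and Vogan. We use none of this.

The closest precedent for our argument is the expansion of a twisted character in standard modules, found in Arthur \cite[\S2.2]{ArthurBook}. Standard modules are applied to exponents, for real orthogonal groups, by Bergeron, Millson and M{\oe}glin \cite[Appendix]{BMM}. We borrow that idea, and we take from \cite{BC} the use of the endoscopic identity whose coefficients are all positive. To reach Theorem \ref{main} along these lines one would ordinarily call on two consequences of the asymptotic theory of matrix coefficients. One is the bound for the Langlands parameters of the constituents of a standard module \cite[IV.4.13]{BW}. The other is the comparison between homological and asymptotic exponents \cite{Milicic}, \cite[\S6]{HS}.

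Here both are replaced by Proposition \ref{key}. Its statement would follow from the theory just mentioned; the point is its direct proof, which takes half a page. We tensor an embedding into a principal series with a large finite-dimensional representation that has a $K$-fixed vector. This moves the exponent as far as we like while keeping one $K$-type in place, and the Casimir eigenvalue then gives the bound. The two ingredients are classical. Tensor products underlie the translation principle \cite{Zuckerman}, and serve to move exponents in \cite{HS}, \cite{BC} and \cite{KKOS}. Playing $K$-types against the infinitesimal character goes back to \cite{PRV}.

Sections \ref{S:recall} and \ref{S:packets} collect the definitions and everything that we quote. The argument itself is in Sections \ref{S:key}, \ref{S:twisted} and \ref{S:proof}.

\section{Background on complex groups}\label{S:recall}

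\subsection{} In this section and the next, $G$ is either $\GL(n,\CC)$ or a complex symplectic or special orthogonal group of rank $n$, viewed as a real group. We use the standard matrix realization, with diagonal torus $T\cong(\CC^*)^n$, upper triangular Borel subgroup $B=TU$, and maximal compact subgroup $K$ formed by the unitary matrices. The Weyl group $W$ acts on the Euclidean space $\RR^n$ by permutations in the linear case, and by signed permutations otherwise. In all cases the weights
$$\omega_i=(\underbrace{1,\ldots,1}_{i},0,\ldots,0)\qquad(1\le i\le n)$$
are dominant. Representations are $(\mathfrak g,K)$-modules, and a {\it constituent} is an irreducible subquotient.

\subsection{Principal series}\label{ps}
A character of $T$ has the form
$$\xi(t)=\prod_j (t_j/|t_j|)^{m_j}|t_j|^{e_j}\qquad(m\in\ZZ^n,\ e\in\CC^n),$$
where $|z|=(z\bar z)^{1/2}$. Put $m(\xi)=m$, $e(\xi)=e$ and $\nu(\xi)=\mathrm{Re}(e)$. Let $\delta$ be the modulus character of $B$. The principal series $I(\xi)$ is the space of smooth $K$-finite functions $v$ on $G$ such that $v(tug)=\xi(t)\delta^{1/2}(t)v(g)$, with the action by right translation. It has finite length. We use three basic facts (see \cite{Duflo}, \cite{Knapp}).
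\begin{itemize}
\item[(a)] The multiplicity of a $K$-type $\tau$ in $I(\xi)$ is that of the weight $m(\xi)$ in $\tau$.
\item[(b)] If $F$ is a finite-dimensional representation of $G$, then $I(\xi)\otimes F$ has a filtration with quotients $I(\xi\gamma)$, where $\gamma$ runs over the characters of $T$ in $F$.
\item[(c)] The infinitesimal character of $I(\xi)$ is given by the ordered pair of $W$-orbits of $\frac12(e+m)$ and $\frac12(e-m)$.
\end{itemize}

Suppose that $I(\xi)$ and $I(\eta)$ share a constituent. Taking real parts in (c), we see that $\nu(\xi)\pm m(\xi)$ is $W$-conjugate to $\nu(\eta)\pm m(\eta)$, for each sign. Hence
\begin{equation}\label{integral}
\nu(\eta)\in\ZZ^n\ \Longrightarrow\ \nu(\xi)\in\ZZ^n ,
\end{equation}
and, by the parallelogram law,
\begin{equation}\label{casimir}
\|\nu(\xi)\|^2+\|m(\xi)\|^2=\|\nu(\eta)\|^2+\|m(\eta)\|^2 .
\end{equation}
For real parameters this is the equality of the Casimir eigenvalues.

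\subsection{Exponents}\label{exponents}
Let $V$ be irreducible and let $\n$ be the complexified Lie algebra of $U$. The $T$-modules $H_q(\n,V)\otimes\delta^{-1/2}$ are finite-dimensional. The {\it exponents} of $V$ are the vectors $e(\xi)$, where $\xi$ is a constituent of one of them. An exponent is {\it minimal} if it cannot be obtained from another by adding a non-empty sum of positive roots.

A minimal exponent occurs only in degree $0$ \cite[Prop.~2.32]{HS}; this is an algebraic preliminary in \cite{HS}, independent of Osborne's conjecture. If $e$ occurs in degree $0$ then, $T$ being commutative, $H_0(\n,V)\otimes\delta^{-1/2}$ has a quotient $\xi$ with $e(\xi)=e$. Frobenius reciprocity \cite[\S4]{HS} turns this quotient into an embedding of $V$. Thus:
\begin{equation}\label{embed}
\mbox{if $e$ is a minimal exponent, then }V\hookrightarrow I(\xi)\mbox{ for some $\xi$ with }e(\xi)=e .
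\end{equation}

\medskip\noindent{\it Example.} The trivial representation of $\SO(2\ell+1,\CC)$ embeds in $I(\delta^{-1/2})$. Its minimal exponent is $(1-2\ell,3-2\ell,\ldots,-1)$, which is $e_\psi$ for its parameter $\psi=R_{2\ell}$.

\subsection{Classification}\label{classification}
We need Zhelobenko's classification \cite[\S I.4]{Duflo}, recalled in \cite[\S2.2]{MR}, only for $G=\GL(n,\CC)$. Call $\xi$ {\it antidominant} if the coordinates of $\nu(\xi)$ are non-decreasing, and let $\tau_m$ be the $K$-type with extremal weight $m$.

{\it For $\xi$ antidominant, $I(\xi)$ has a unique irreducible submodule $\bar I(\xi)$, and this submodule contains $\tau_{m(\xi)}$. Every irreducible representation is some $\bar I(\xi)$. Two antidominant characters give isomorphic representations exactly when they differ by a permutation.}

\section{Exponents of the constituents of a principal series}\label{S:key}

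The following inequality will be applied once to $\GL(N,\CC)$ and once to $H$.

\begin{prop}\label{key}
Let $V$ be a constituent of $I(\eta)$, and suppose that $V$ embeds in $I(\xi)$. Then, for every dominant weight $\omega\in\ZZ^n$,
$$\langle\nu(\xi),\omega\rangle\ \ge\ \min_{w\in W}\,\langle\nu(\eta),w\omega\rangle .$$
\end{prop}

\begin{proof}
Regard $V$ as a subspace of $I(\xi)$. Fix a $K$-type $\tau$ of $V$, and let $c$ be the largest squared length of a weight of $\tau$.

For an integer $k\ge1$, let $Y$ be the irreducible holomorphic representation of $G$ with lowest weight $-k\omega$. Choose a basis $y_1,\ldots,y_d$ of weight vectors, orthonormal for a $K$-invariant Hermitian form, with $y_1$ of lowest weight. In $F=Y\otimes\overline Y$ the vector $x_0=\sum_j y_j\otimes\bar y_j$ is fixed by $K$. Let $\lambda:F\to\CC$ be the coordinate along $y_1\otimes\bar y_1$. Then $\lambda(x_0)=1$ and, because $U$ raises weights,
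$$\lambda(tux)=|t^{-k\omega}|^2\lambda(x)\qquad(t\in T,\ u\in U,\ x\in F).$$
Put $\xi_k(t)=\xi(t)|t^{-k\omega}|^2$, so that $\nu(\xi_k)=\nu(\xi)-2k\omega$. We obtain a morphism of $(\mathfrak g,K)$-modules
$$\Phi:V\otimes F\longrightarrow I(\xi_k),\qquad \Phi(v\otimes x)(g)=v(g)\,\lambda(gx).$$
The functions $\Phi(v\otimes x_0)$ and $v$ agree on $K$. So the image of $\Phi$ contains $\tau$, and therefore has a constituent $X$ that contains $\tau$.

Now $V\otimes F$ is a subquotient of $I(\eta)\otimes F$. By \ref{ps}(b), $X$ is a constituent of some $I(\eta\gamma)$, where $\gamma(t)=t^a\,\overline{t^b}$ and $a$, $b$ are weights of $Y$. By \ref{ps}(a), $m(\eta\gamma)$ is a weight of $\tau$, so $\|m(\eta\gamma)\|^2\le c$. Applying \eqref{casimir} to $\xi_k$ and $\eta\gamma$, we get
$$\|\nu(\xi)-2k\omega\|^2\ \le\ \|\nu(\eta)+a+b\|^2+c\ \le\ \max_{w\in W}\|\nu(\eta)-2k\,w\omega\|^2+c .$$
The second inequality holds because $a+b$ lies in the convex hull of the points $-2k\,w\omega$. When the squares are expanded the terms in $k^2$ cancel, leaving
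$$\langle\nu(\xi),\omega\rangle\ \ge\ \min_{w\in W}\langle\nu(\eta),w\omega\rangle-\frac{\|\nu(\eta)\|^2-\|\nu(\xi)\|^2+c}{4k}.$$
Since $c$ does not depend on $k$, it remains to let $k$ tend to infinity.
\end{proof}

\section{Arthur packets and transfer}\label{S:packets}

From now on $G=\GL(N,\CC)$, and the subgroups of $H$ carry an index $H$. Let $\theta(g)=J\,{}^tg^{-1}J^{-1}$, where $J$ is antidiagonal with alternating entries $\pm1$. This involution preserves $B$, $T$ and $K$. The norm map is
$$\Nm:T\to T_H=(\CC^*)^\ell,\qquad \Nm(t)=(t_1/t_N,\ldots,t_\ell/t_{N+1-\ell}).$$
For a character $\eta=(\eta_1,\ldots,\eta_\ell)$ of $T_H$ we put
$$\tilde\eta=\eta\circ\Nm=(\eta_1,\ldots,\eta_\ell,[1],\eta_\ell^{-1},\ldots,\eta_1^{-1}),$$
the middle entry being present only for $N$ odd. The involution $A_\theta v=v\circ\theta$ intertwines $I(\tilde\eta)$ with $I(\tilde\eta)\circ\theta$. An irreducible representation $\sigma$ that is {\it $\theta$-stable} ($\sigma\cong\sigma\circ\theta$) also carries such an involution $A_\theta$, unique up to sign. In both cases the {\it twisted character} is
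$$\Theta_{\sigma,\theta}(\varphi)=\tr\left(\sigma(\varphi)A_\theta\right).$$

For $H=\SO(2\ell,\CC)$, let $\alpha$ be conjugation by the transposition of the two middle basis vectors. It preserves $B_H$, $T_H$ and $K_H$, and inverts the last coordinate of $T_H$. For the other groups let $\alpha$ be the identity. Test functions are smooth, compactly supported and finite under the maximal compact subgroup on both sides. On $H$ they are also required to be $\alpha$-invariant.

\subsection{Associated functions}
Write $\psi=\psi'\oplus\psi''$, where $\psi'$ collects the summands with $a_j$ even. The two parts are the eigenspaces of $s_\psi=\psi(1,-1)$. The connected centralizer of $s_\psi$ in $\widehat H$ is dual to a product $H'\times H''$ of classical groups, with parameters $\psi'$ and $\psi''$. The dimension of $\psi'$ is even, and $T_{H'}\times T_{H''}=T_H$.

At generic points of $T_H$ and of $T$, consider the normalized orbital integrals
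\begin{align*}
F_f(t)&=|\det(1-\mathrm{Ad}(t))_{\mathfrak h/\mathfrak t_H}|^{1/2}\int_{H/T_H}f(xtx^{-1})\,dx,\\
F^\theta_\varphi(t)&=|\det(1-\mathrm{Ad}(t)\circ\theta)_{\mathfrak g/\mathfrak t}|^{1/2}\int_{G/T^\theta}\varphi(xt\theta(x)^{-1})\,dx,
\end{align*}
with determinants taken over $\RR$. For complex groups, stable conjugacy is conjugacy, and the transfer factors of \cite{LS}, \cite{KS} reduce to the quotients of these normalizing factors. Thus $\varphi$ on $G$ and $f$ on $H$ are {\it associated} when $F^\theta_\varphi=F_f\circ\Nm$. Likewise $f$ on $H$ and $f^*$ on $H'\times H''$ are associated when $F_{f^*}=F_f$.

With the usual compatible measures, the formula for an induced character (\cite[Ch.~X]{Knapp}; \cite[\S7.1]{Bouaziz} in the twisted case) reads
$$\tr I(\eta)(f)=\int_{T_H}\eta(t)F_f(t)\,dt,\qquad
\Theta_{I(\tilde\eta),\theta}(\varphi)=\int_{T/\ker\Nm}\tilde\eta(t)F^\theta_\varphi(t)\,dt .$$
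The twist changes nothing in the proof. The operator $I(\tilde\eta)(\varphi)A_\theta$ has a smooth kernel on $K\times K$, whose integral over the diagonal is
$$\int_T\tilde\eta(t)\delta^{1/2}(t)\int_K\int_U\varphi(k^{-1}tu\,\theta(k))\,du\,dk\,dt .$$
One substitutes $tu=u_1t\,\theta(u_1)^{-1}$ and notes that $\ker\Nm=\{s\theta(s)^{-1}:s\in T\}$.

For associated functions we therefore have
\begin{align}
\Theta_{I(\tilde\eta),\theta}(\varphi)&=\tr I(\eta)(f),\label{T1}\\
\tr\left(I(\eta')\otimes I(\eta'')\right)(f^*)&=\tr I(\eta',\eta'')(f).\label{T2}
\end{align}

\subsection{} Let $\Pi_\psi$ be the representation of $G$ unitarily induced from the character $\bigotimes_j\chi_j\circ\det$ of the standard parabolic subgroup of type $(a_1,\ldots,a_r)$. It is irreducible \cite{Vogan} and $\theta$-stable. The packet is defined by the following statement \cite[Thm.~30.1]{ArthurClay}, \cite[Cor.~2.1.2 and Thm.~2.2.1]{ArthurBook}, which is also the starting point of \cite{BC}. Part (2) is Arthur's endoscopic identity at the element $s=s_\psi$.

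\begin{thm}[Arthur]\label{arthur}
{\rm(1)} Each test function $f$ on $H$ is associated to some $\varphi$, and $S_\psi(f)=\Theta_{\Pi_\psi,\theta}(\varphi)$ defines a distribution $S_\psi$ on these test functions.

{\rm(2)} There are a finite set $\packet$ of irreducible representations of $H$, taken modulo $\alpha$, and integers $n(\pi)>0$ such that
\begin{equation}\label{packet}
\sum_{\pi\in\prod(\psi)}n(\pi)\tr\pi(f)=\pm\,(S_{\psi'}\otimes S_{\psi''})(f^*)
\end{equation}
for every test function $f$ on $H$, where $f^*$ is an associated test function on $H'\times H''$.
\end{thm}

The sign depends only on the choice of the operators $A_\theta$. A factor of rank zero is omitted in \eqref{packet}. On a factor $\SO(2,\CC)=\CC^*$ the distribution is the character given by the parameter, in agreement with (1) and \eqref{T1}. We shall prove Theorem \ref{main} for both $\pi$ and $\pi\circ\alpha$.

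\section{Twisted characters of linear groups}\label{S:twisted}

Say that a character $\xi$ of $T$ is {\it $\psi$-bounded} if $\nu(\xi)\in\ZZ^N$ and if, for $1\le i\le N$, the sum of any $i$ coordinates of $\nu(\xi)$ is at least $E_1+\ldots+E_i$. This condition is invariant under permutations, and it holds when $\nu(\xi)=E_\psi$.

\begin{prop}\label{expansion}
The distribution $S_\psi$ is a finite linear combination of characters $\tr I(\eta)$ for which $\tilde\eta$ is $\psi$-bounded.
\end{prop}

Let $\mathcal S$ be the set of $\theta$-stable irreducible representations of $G$ that are constituents of some $I(\xi)$ with $\xi$ $\psi$-bounded. It contains $\Pi_\psi$. Indeed, the function $\chi\circ\det$ on $\GL(a,\CC)$ belongs to
$$I(\chi|\cdot|^{1-a},\chi|\cdot|^{3-a},\ldots,\chi|\cdot|^{a-1}),$$
so induction in stages embeds $\Pi_\psi$ in an $I(\xi)$ with $\nu(\xi)$ a permutation of $E_\psi$.

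\begin{lem}\label{stable}
Every $\sigma\in\mathcal S$ is of the form $\bar I(\tilde\eta)$, with $\tilde\eta$ antidominant and $\psi$-bounded.
\end{lem}

\begin{proof}
Write $\sigma=\bar I(\zeta)$. Then $\sigma\circ\theta$ embeds in $I(\zeta\circ\theta)$, and $\zeta\circ\theta=(\zeta_N^{-1},\ldots,\zeta_1^{-1})$ is again antidominant. By \S\ref{classification} it is a permutation of $\zeta$. No non-trivial character of the connected group $\CC^*$ is its own inverse. So the $\zeta_j$ fall into $\ell$ pairs $(\eta_j,\eta_j^{-1})$, with one trivial character left over if $N$ is odd. Label them so that $\nu(\eta_1)\le\ldots\le\nu(\eta_\ell)\le0$. Then $\tilde\eta$ is antidominant and $\sigma=\bar I(\tilde\eta)$.

Thus $\sigma$ embeds in $I(\tilde\eta)$, and it is a constituent of an $I(\xi)$ with $\xi$ $\psi$-bounded. By \eqref{integral}, $\nu(\tilde\eta)$ is integral. By Proposition \ref{key},
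$$\langle\nu(\tilde\eta),\omega_i\rangle\ge\min_w\langle\nu(\xi),w\omega_i\rangle\ge E_1+\ldots+E_i ,$$
and the left-hand side is the sum of the $i$ smallest coordinates of $\nu(\tilde\eta)$.
\end{proof}

\subsection{Proof of Proposition \ref{expansion}}
Let $\mathcal E$ be the span of the twisted characters of those $I(\tilde\eta)$ for which $\tilde\eta$ is $\psi$-bounded. In view of \eqref{T1}, it suffices to show that $\Theta_{\sigma,\theta}\in\mathcal E$ for all $\sigma\in\mathcal S$. Write $\sigma=\bar I(\tilde\eta)$ as in Lemma \ref{stable}. We argue by induction on the non-negative integer $d(\sigma)=\|\nu(\tilde\eta)\|^2$.

Let $\bar I(\zeta)$ be a constituent of $Q=I(\tilde\eta)/\sigma$. Its $K$-type $\tau_{m(\zeta)}$ has the weight $m(\tilde\eta)$, by \ref{ps}(a). This weight is not extremal, since $\tau_{m(\tilde\eta)}$ occurs only once in $I(\tilde\eta)$ and lies in $\sigma$. Hence $\|m(\tilde\eta)\|<\|m(\zeta)\|$, and \eqref{casimir} gives
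\begin{equation}\label{drop}
\|\nu(\zeta)\|^2<d(\sigma).
\end{equation}

The operator $A_\theta$ preserves $\sigma$, the only irreducible submodule of $I(\tilde\eta)$. Take a maximal chain of $A_\theta$-stable submodules of $Q$, and let $Z$ be one of its successive quotients. If $Z$ is irreducible under $(\mathfrak g,K)$, then $Z\in\mathcal S$, and $d(Z)<d(\sigma)$ by \eqref{drop}. Its twisted character therefore lies in $\mathcal E$. Otherwise $Z=Z_0\oplus A_\theta Z_0$ for an irreducible submodule $Z_0$, and its twisted character vanishes. By additivity of the trace,
$$\Theta_{\sigma,\theta}=\Theta_{I(\tilde\eta),\theta}-\sum_Z\Theta_{Z,\theta}\ \in\ \mathcal E .$$
This includes the case $d(\sigma)=0$, where \eqref{drop} forces $Q=0$. \qed

\section{Proof of Theorem \ref{main}}\label{S:proof}

\subsection{}\label{constituent} Apply Proposition \ref{expansion} to $\psi'$ and to $\psi''$, and insert the result in \eqref{packet}. By \eqref{T2} we obtain a finite expansion
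\begin{equation}\label{final}
\sum_{\pi\in\prod(\psi)}n(\pi)\tr\pi(f)=\sum_\eta c_\eta\tr I(\eta)(f),
\end{equation}
over characters $\eta=(\eta',\eta'')$ such that $\tilde\eta'$ is $\psi'$-bounded and $\tilde\eta''$ is $\psi''$-bounded.

Each such $\tilde\eta$ is $\psi$-bounded. Indeed, up to order, $\tilde\eta$ is $(\tilde\eta',\tilde\eta'')$ and $E_\psi$ is $(E_{\psi'},E_{\psi''})$. So a sum of $i$ coordinates of $\nu(\tilde\eta)$ is bounded below by a sum of $i$ coordinates of $E_\psi$, hence by $E_1+\ldots+E_i$. The same holds with $\eta\circ\alpha$ in place of $\eta$, since this only permutes $\tilde\eta$.

Take $f=f_1+f_1\circ\alpha$ in \eqref{final}, with no invariance imposed on $f_1$. Irreducible characters are linearly independent, so in the complexified Grothendieck group
$$\sum_\pi n(\pi)\left([\pi]+[\pi\circ\alpha]\right)=\sum_\eta c_\eta\left([I(\eta)]+[I(\eta\circ\alpha)]\right).$$
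Nothing cancels on the left, because the $n(\pi)$ are positive. We conclude that {\it every member of $\packet$, as well as its conjugate under $\alpha$, is a constituent of some $I(\eta)$ with $\tilde\eta$ $\psi$-bounded.}

\subsection{} Let $\pi$ and $\eta$ be as in this conclusion, and let $e$ be a minimal exponent of $\pi$. By \eqref{embed}, $\pi$ embeds in some $I(\xi)$ with $\nu(\xi)=\mathrm{Re}(e)$. By \eqref{integral}, $\mathrm{Re}(e)\in\ZZ^\ell$.

For $i\le\ell$ and $w$ a signed permutation, $\langle\nu(\eta),w\omega_i\rangle$ is a sum of $i$ coordinates of $\nu(\tilde\eta)$. Proposition \ref{key}, now applied to $H$, therefore gives
$$\mathrm{Re}(e_1+\ldots+e_i)\ \ge\ \min_w\langle\nu(\eta),w\omega_i\rangle\ \ge\ E_1+\ldots+E_i\qquad(1\le i\le\ell).$$
The partial sums of $\mathrm{Re}(e)-e_\psi$ are thus non-negative integers, which means that $\mathrm{Re}(e)\ge_\theta e_\psi$.

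Any other exponent of $\pi$ is a minimal one plus a sum of positive roots of $H$, and each of these roots is $\ge_\theta0$. The theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{ArthurClay} {\scshape J.~Arthur} -- An introduction to the trace formula, in \emph{Harmonic analysis, the trace formula, and Shimura varieties}, Clay Math. Proc. 4, Amer. Math. Soc., 2005, 1--263.

\bibitem{ArthurBook} {\scshape J.~Arthur} -- \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem{BC} {\scshape N.~Bergeron \& L.~Clozel} -- Exponents in Archimedean Arthur packets, \emph{Ann. Inst. Fourier} \textbf{63} (2013), 113--154; arXiv:1101.2743.

\bibitem{BMM} {\scshape N.~Bergeron, J.~Millson \& C.~M{\oe}glin} -- Hodge type theorems for arithmetic manifolds associated to orthogonal groups, \emph{Int. Math. Res. Not.} (2017); arXiv:1110.3049.

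\bibitem{BW} {\scshape A.~Borel \& N.~Wallach} -- \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Bouaziz} {\scshape A.~Bouaziz} -- Sur les caract\`eres des groupes de Lie r\'eductifs non connexes, \emph{J. Funct. Anal.} \textbf{70} (1987), 1--79.

\bibitem{Clozel} {\scshape L.~Clozel} -- The ABS principle: consequences for $L^2(G/H)$, in \emph{On certain $L$-functions}, Clay Math. Proc. 13, Amer. Math. Soc., 2011, 99--115.

\bibitem{Duflo} {\scshape M.~Duflo} -- Repr\'esentations irr\'eductibles des groupes semi-simples complexes, in \emph{Analyse harmonique sur les groupes de Lie}, Lecture Notes in Math. 497, Springer, 1975, 26--88.

\bibitem{HS} {\scshape H.~Hecht \& W.~Schmid} -- Characters, asymptotics and $\n$-homology of Harish-Chandra modules, \emph{Acta Math.} \textbf{151} (1983), 49--151.

\bibitem{Knapp} {\scshape A.~W. Knapp} -- \emph{Representation theory of semisimple groups}, Princeton University Press, 1986.

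\bibitem{KS} {\scshape R.~E. Kottwitz \& D.~Shelstad} -- Foundations of twisted endoscopy, \emph{Ast\'erisque} \textbf{255} (1999).

\bibitem{KKOS} {\scshape B.~Kr\"otz, J.~J. Kuit, E.~M. Opdam \& H.~Schlichtkrull} -- Ellipticity and discrete series, arXiv:2007.15312.

\bibitem{LS} {\scshape R.~P. Langlands \& D.~Shelstad} -- On the definition of transfer factors, \emph{Math. Ann.} \textbf{278} (1987), 219--271.

\bibitem{Milicic} {\scshape D.~Mili\v{c}i\'c} -- Asymptotic behavior of matrix coefficients of the discrete series, \emph{Duke Math. J.} \textbf{44} (1977), 59--88.

\bibitem{Moeglin} {\scshape C.~M{\oe}glin} -- Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet d'Arthur, \emph{J. Lie Theory} \textbf{19} (2009), 797--840.

\bibitem{MR} {\scshape C.~M{\oe}glin \& D.~Renard} -- Paquets d'Arthur des groupes classiques complexes, arXiv:1604.07328.

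\bibitem{PRV} {\scshape K.~R. Parthasarathy, R.~Ranga Rao \& V.~S. Varadarajan} -- Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} \textbf{85} (1967), 383--429.

\bibitem{Vogan} {\scshape D.~A. Vogan, Jr.} -- The unitary dual of $\GL(n)$ over an Archimedean field, \emph{Invent. Math.} \textbf{83} (1986), 449--505.

\bibitem{Zuckerman} {\scshape G.~Zuckerman} -- Tensor products of finite and infinite dimensional representations of semisimple Lie groups, \emph{Ann. of Math.} \textbf{106} (1977), 295--308.

\end{thebibliography}

\end{document}
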